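\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{A BK inequality for log-concave mean-field measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a random subset of a finite set, where the probability of $S$ is proportional to $\varphi(|S|)\prod_{v\in S}w(v)$. We prove that $X$ satisfies the BK inequality for increasing events for all positive weights $w$ if and only if $\varphi$ is log-concave. The inequality also holds for independent unions of such sets. This answers a question of van den Berg and Jonasson. It contains their theorem, Reimer's inequality, and the Curie--Weiss inequalities of van den Berg and Gandolfi, and the proof uses none of these. We also prove a BK inequality for the content of a uniform random semistandard tableau. It implies that the diagonal entries of a Haar random conjugate of a Hermitian matrix are negatively associated.
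\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ is a finite set, and an increasing event is an upward closed family of subsets of $V$. For increasing events $\cA$ and $\cB$, the event $\cA\square\cB$ consists of the sets that are the disjoint union of a member of $\cA$ and a member of $\cB$. We say that a random subset $X$ of $V$ satisfies the BK inequality if
\[\PP(X\in\cA\square\cB)\le \PP(X\in\cA)\PP(X\in\cB)\]
for all increasing events $\cA$ and $\cB$.

Give each $v\in V$ a weight $w(v)>0$, and put $w(S)=\prod_{v\in S}w(v)$. A function $\varphi:\{0,1,\dots,n\}\to[0,\infty)$ is called log-concave if its support is a nonempty interval and $\varphi(k)^2\ge\varphi(k-1)\varphi(k+1)$ for $0<k<n$.

The main theorem of this paper reads as follows.

\begin{theorem}\label{thm1}
Let $V_1,\dots,V_r$ be a partition of $V$, and for each $i$, let $\varphi_i$ be a log-concave function on $\{0,1,\dots,|V_i|\}$. Let $X$ be a random subset of $V$ such that $\PP(X=S)$ is proportional to
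\[w(S)\prod_{i=1}^r\varphi_i(|S\cap V_i|).\]
Then $X$ satisfies the BK inequality.
\end{theorem}

If every $\varphi_i$ is constant, this is the inequality of van den Berg and Kesten \cite{bk}. If every $\varphi_i$ is the indicator of $\{1\}$, it is equivalent to Reimer's inequality \cite{reimer} for arbitrary events in finite product spaces. Van den Berg and Jonasson \cite{bj} proved the case where each $\varphi_i$ is supported on one point. Van den Berg and Gandolfi \cite{bg} proved the BK inequality for the antiferromagnetic Curie--Weiss model, and for the Curie--Weiss model with three-body interactions under the negative lattice condition. In these models $r=1$, and $\log\varphi_1$ is a concave polynomial sequence of degree at most three. In other directions, Jonasson \cite{jonasson} treated pivotal sampling, and M\'esz\'aros \cite{meszaros} treated the symmetric difference of one side of a bipartite graph and the vertex set of a random matching.

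In \cite[Section 4.3]{bj}, van den Berg and Jonasson first draw a random size $k$, and then a $k$ element set with probability proportional to its weight. They ask for which laws of the size the result satisfies the BK inequality. In particular, they ask for natural examples other than projections of sets of fixed size. These random sets are exactly the case $r=1$ of our setting, with an arbitrary $\varphi_1\ge0$. The next theorem gives the complete answer when the inequality is required in every external field.

\begin{theorem}\label{thm2}
Let $\varphi:\{0,1,\dots,|V|\}\to[0,\infty)$ be a nonzero function, and let $\PP(X=S)$ be proportional to $w(S)\varphi(|S|)$. The following are equivalent.
\begin{enumerate}
\item The function $\varphi$ is log-concave.
\item For all positive weights $w$, the set $X$ satisfies the BK inequality.
\item For all positive weights $w$ and all distinct $u,v\in V$, we have
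\[\PP(u,v\in X)\le\PP(u\in X)\PP(v\in X).\]
\end{enumerate}
\end{theorem}

Pemantle \cite{pemantle} proved the corresponding characterization with negative association in place of the BK inequality. Markstr\"om \cite{markstrom} showed that in general negative association does not imply the BK inequality, and that the latter is not preserved by external fields.

Taking indicators of intervals in Theorem \ref{thm1}, we get the following.

\begin{corr}\label{corint}
Let $X$ contain the elements of $V$ independently, with arbitrary probabilities in $(0,1)$. Let $V_1,\dots,V_r$ be disjoint subsets of $V$, and let $I_i$ be a nonempty subinterval of $\{0,1,\dots,|V_i|\}$. Conditioned on the event that $|X\cap V_i|\in I_i$ for all $i$, the set $X$ satisfies the BK inequality.
\end{corr}

Projections of weighted sets of fixed size, and the random sets of \cite{meszaros}, are strongly Rayleigh, see \cite{bbl,hl}. So for these, the generating polynomial of $|X|$ has only real roots. Corollary \ref{corint} leaves this class already for $n\ge3$ fair coins conditioned to show at most two heads, as $1+nz+\binom n2z^2$ has no real root. Theorem \ref{thm1} also covers the random-cluster measures with $q\le1$ on graphs in which each edge lies in at most one cycle. There the cycles are blocks, and $\varphi_i=(1,\dots,1,q)$.

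The next corollary extends Reimer's inequality, which is the case where $\varphi$ is the indicator of $\{n\}$.

\begin{corr}\label{corclass}
Let $W_1,\dots,W_n$ be a partition of $V$, and let $\varphi$ be a log-concave function on $\{0,1,\dots,n\}$. Among the sets $S$ that meet each $W_i$ in at most one element, choose $X$ with probability proportional to $w(S)\varphi(|S|)$. Then $X$ satisfies the BK inequality.
\end{corr}

The proofs in \cite{bj} and \cite{meszaros} divide the pairs of samples into cubes, and apply a lemma of Reimer to each cube. Every coordinate of a cube moves one element, or exchanges two elements, between the two samples. Such a division need not exist in our setting. Take two independent uniform proper subsets of a four element set, and condition them to be complementary. Then they have size two with probability $6/14$. But in a cube of complementary pairs that avoids the full set, this probability is at least $1/2$.

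We use instead the fact that two subspaces in special position meet in at least as large a dimension as they do in general position. The use of linear algebra for disjoint occurrence goes back to Reimer \cite{reimer}. The passage between the exterior algebra and shifted set systems comes from algebraic shifting, see \cite{kalai,woodroofe}.

The same fact gives an inequality for random vectors. For upward closed sets $\cA,\cB\subseteq\mathbb{N}^n$, let $\cA\square\cB$ be the set of sums $a+b$, where $a\in\cA$ and $b\in\cB$ have disjoint supports.

\begin{theorem}\label{thm3}
Let $\lambda$ be a partition with at most $n$ parts. Take a uniform random semistandard tableau of shape $\lambda$ with entries in $\{1,\dots,n\}$, and let $X_i$ be the number of its entries that are equal to $i$. Then for all upward closed $\cA,\cB\subseteq\mathbb{N}^n$, the vector $X=(X_1,\dots,X_n)$ satisfies
\[\PP(X\in\cA\square\cB)\le \PP(X\in\cA)\PP(X\in\cB).\]
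\end{theorem}

\begin{corr}\label{cormat}
Let $H$ be an $n\times n$ Hermitian matrix, let $U$ be a Haar random unitary matrix, and let $D\in\mathbb{R}^n$ be the diagonal of $UHU^*$. Then $D$ is negatively associated. That is, if $f,g:\mathbb{R}^n\to\mathbb{R}$ are continuous increasing functions depending on disjoint sets of coordinates, then
\[\EE f(D)g(D)\le\EE f(D)\,\EE g(D).\]
\end{corr}

We do not settle whether every strongly Rayleigh measure satisfies the BK inequality, and our results do not contain the theorem of \cite{meszaros}.

\section{The proofs}

\subsection{Reduction to intervals}

The following step is a localization argument in the form given by Fradelizi and Gu\'edon \cite{fg}. See \cite{mm} for its discrete version.

\begin{lemma}\label{lemred}
It is enough to prove Theorem \ref{thm1} when each $\varphi_i$ is the indicator of an interval.
\end{lemma}
\begin{proof}
Call a log-concave function geometric if it has the form $c\theta^k$ on its support. A geometric $\varphi_i$ can be replaced by the indicator of its support, if we multiply the weights in $V_i$ by $\theta$. So we may use induction on the number of functions $\varphi_i$ that are not geometric.

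Suppose that $\varphi_1$ is not geometric, and fix $\cA$ and $\cB$. For $0\le k\le|V_1|$, let $e_k>0$ be the total weight of the $k$ element subsets of $V_1$. Let $a_k$, $b_k$ and $c_k$ be the probabilities of $\cA$, $\cB$ and $\cA\square\cB$ when $\varphi_1$ is replaced by the indicator of $\{k\}$. Put $a=\PP(X\in\cA)$. Let $\cP$ be the set of probability vectors $\pi$ such that $k\mapsto\pi_k/e_k$ is log-concave and $\sum_k\pi_ka_k=a$. It contains the law of $|X\cap V_1|$, so we need to show that
\[L(\pi)=\sum_k\pi_k(c_k-ab_k)\le0\qquad\text{for all }\pi\in\cP.\]

A nonzero function $\varphi\ge0$ is log-concave exactly if $\varphi(j)^{l-i}\ge\varphi(i)^{l-j}\varphi(l)^{j-i}$ for all $i<j<l$. Hence $\cP$ is compact. Among the maximizers of $L$ on $\cP$, choose $\pi$ so that $\sum_k\pi_k^2$ is as large as possible. Then $\pi$ is not the midpoint of two distinct elements of $\cP$.

We claim that $\varphi(k)=\pi_k/e_k$ is geometric. Otherwise, $\varphi(j)^2>\varphi(j-1)\varphi(j+1)>0$ for some $j$. The functions $1$, $k$ and $\max(k-j,0)$ are linearly independent on the support of $\varphi$. So they have a linear combination $h$, not identically zero on this support, with
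\[\sum_k\pi_kh(k)=\sum_k\pi_ka_kh(k)=0.\]
For small $\delta>0$, the functions $1\pm\delta h$ are positive, and they are log-concave on $k\le j$ and on $k\ge j$. The strict inequality at $j$ survives multiplying $\varphi$ by them. Thus both vectors $(\pi_k(1\pm\delta h(k)))_k$ are in $\cP$, which is a contradiction.

By induction, the BK inequality holds when $\varphi_1$ is replaced by $\varphi$. This says that $L(\pi)\le0$.
\end{proof}

From now on, until the end of the proof of Theorem \ref{thm1}, we assume that $\varphi_i$ is the indicator of an interval $I_i$. We set
\[\cD=\{S\subseteq V\mid |S\cap V_i|\in I_i\text{ for all }i\},\]
so $\mu(S)=\PP(X=S)$ is proportional to $w(S)$ on $\cD$. We also fix the increasing events $\cA$ and $\cB$.

\subsection{Shifting with fresh elements}\label{secshift}

A \emph{move} is either a \emph{drop} of an element $v\in V$, or a \emph{hop} from $u$ to $v$, where $u$ and $v$ are distinct elements of the same block $V_i$. A \emph{schedule} is a finite sequence of moves, indexed by $t=1,\dots,T$. The empty sequence is allowed.

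Fix a schedule. If move $t$ is a drop of $v$, we create a new element $v_t$. If it is a hop from $u$ to $v$, we create two new elements $u_t$ and $v_t$. We call $x_t$ a copy of $x$, and we set $w(x_t)=w(x)$. Let $V^*$ be the set of all new elements, and let
\[\cY=\{Y\subseteq V\cup V^*\mid Y\cap V\in\cD\}.\]
The \emph{type} of a set $Y\subseteq V\cup V^*$ is the vector $m\in\mathbb{N}^V$, where $m_v$ counts the elements of $Y$ that are $v$ or a copy of $v$. Sets of the same type have the same weight. For $\cF\subseteq\cY$, we write $\cF^m$ for the members of $\cF$ of type $m$.

We define a partial map $\sigma_t$ from $\cY$ to $\cY$.
\begin{itemize}
\item For a drop of $v$, let $\sigma_t(Y)=Y-v+v_t$. This is defined if $v\in Y$, $v_t\notin Y$, and the result is in $\cY$.
\item For a hop from $u$ to $v$, let $\sigma_t(Y)=Y-u+u_t-v_t+v$. This is defined if $u,v_t\in Y$ and $v,u_t\notin Y$.
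\end{itemize}
The map $\sigma_t$ is injective, it preserves types, and its range is disjoint from its domain.

Let $\cA_0$, $\cB_0$ and $\cC_0$ be the families of those $Y\in\cY$ for which $Y\cap V$ lies in $\cA$, $\cB$ and $\cA\square\cB$, respectively. We obtain $\cB_t$ from $\cB_{t-1}$ by replacing $Y$ with $\sigma_t(Y)$, whenever $Y\in\cB_{t-1}$, the set $\sigma_t(Y)$ is defined, and $\sigma_t(Y)\notin\cB_{t-1}$. Clearly $|\cB_t^m|=|\cB_0^m|$ for every type $m$.

A shift may move a set out of $\cA_0$. The key lemma says that, whatever the schedule, enough sets remain.

\begin{lemma}\label{lemkey}
For every schedule and every type $m$, we have
\[|\cC_0^m|\le|\cA_0^m\cap\cB_T^m|.\]
\end{lemma}

\subsection{The proof of Lemma \ref{lemkey}}

Let $\Lambda$ be the real exterior algebra generated by $V\cup V^*$, with its monomial basis $(e_Y)_{Y\subseteq V\cup V^*}$. Let $\eps_x$ be left multiplication by $x$, and let $\iota_x$ be contraction with $x$. The operators $\eps_x$ anticommute with each other, so do the $\iota_x$, and $\iota_x\eps_y+\eps_y\iota_x=\delta_{xy}$.

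We define
\[N_t=\begin{cases}\eps_{v_t}\iota_v&\text{if move $t$ is a drop of $v$},\\ \rho_t\eps_v\iota_u&\text{if move $t$ is a hop from $u$ to $v$},\end{cases}
\qquad\text{where }\rho_t=\eps_{u_t}\iota_{v_t}.\]
Then $N_t^2=0$, so for $\tau_t\in\mathbb{R}$, the operator $g_t=1+\tau_tN_t$ has inverse $1-\tau_tN_t$. Put $g=g_T\cdots g_2g_1$. All the operators $N_t$ and $g_t$ preserve the grading of $\Lambda$ by types.

Call $x$ an \emph{$i$-element} if it is in $V_i$, or it was created by a drop. Let $\cL_i$ be the linear span of the operators $\rho\eps_x$, where $x$ is an $i$-element, and $\rho$ is a possibly empty product of operators $\rho_s$. Each $\rho_s$ is even, and it involves only the two elements created by move $s$. Hence it commutes with every $\rho_t$, with every $N_t$, and with $\eps_x$ for every $i$-element $x$. In particular,
\begin{equation}\label{eqanti}
\text{any two operators in }\cL_1\cup\dots\cup\cL_r\text{ anticommute.}
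\end{equation}
For an $i$-element $x$, the commutation relations give
\[g_t\eps_xg_t^{-1}=\begin{cases}\eps_v+\tau_t\eps_{v_t}&\text{if move $t$ is a drop of $v=x$},\\ \eps_u+\tau_t\rho_t\eps_v&\text{if move $t$ is a hop from $u=x$ to $v$},\\ \eps_x&\text{otherwise}.\end{cases}\]
So conjugation by $g_t$ maps $\cL_i$ into itself. Thus
\[\eta_v=g\eps_vg^{-1}\in\cL_i\qquad\text{for all }v\in V_i.\]

Let $F$ be the span of those $e_Y$ for which $|Y\cap V_i|\le\max I_i$ for all $i$. Let $F'$ be the span of those $e_Y\in F$ for which $Y\notin\cY$. The operators $N_t$ never increase $|Y\cap V_i|$, so they preserve both $F$ and $F'$. They therefore act on $Q=F/F'$, which has the basis $(e_Y)_{Y\in\cY}$. In $Q$, we have $N_te_Y=\pm e_{\sigma_t(Y)}$ if $\sigma_t(Y)$ is defined, and $N_te_Y=0$ otherwise. For $\cF\subseteq\cY$, let $\langle\cF\rangle\subseteq Q$ be the span of the corresponding basis vectors.

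Now take $Y\in\cC_0^m$. Choose disjoint sets $A\in\cA$ and $B\in\cB$ with $A\cup B=Y\cap V$, and define
\[z_Y=\Big(\prod_{v\in A}\eps_v\Big)\Big(\prod_{v\in B}\eta_v\Big)e_{Y\setminus V}\in\Lambda,\]
where the factors are taken in any fixed order. This vector has type $m$. It lies in $F$, because an operator in $\cL_i$ adds at most one element of $V_i$, and no other element of $V$. Every monomial of $z_Y$ contains $A$. By \eqref{eqanti}, we also have
\[g^{-1}z_Y=\pm\Big(\prod_{v\in B}\eps_v\Big)g^{-1}\Big(\prod_{v\in A}\eps_v\Big)e_{Y\setminus V},\]
so every monomial of $g^{-1}z_Y\in F$ contains $B$. As $\cA$ and $\cB$ are upward closed, the image of $z_Y$ in $Q$ lies in $\langle\cA_0^m\rangle\cap g\langle\cB_0^m\rangle$.

If $\tau=(\tau_1,\dots,\tau_T)$ is zero, then $z_Y=\pm e_Y$. So for all $\tau$ near zero, these images are linearly independent, and
\begin{equation}\label{eqdim}
\dim\big(\langle\cA_0^m\rangle\cap g\langle\cB_0^m\rangle\big)\ge|\cC_0^m|.
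\end{equation}

Let $d=|\cB_0^m|-|\cC_0^m|$, and let $p:Q\to Q/\langle\cA_0^m\rangle$ be the quotient map. We prove by induction on $t$ that
\begin{equation}\label{eqrank}
\dim p\,g_T\cdots g_{t+1}\langle\cB_t^m\rangle\le d\qquad\text{for all }\tau_{t+1},\dots,\tau_T\in\mathbb{R}.
\end{equation}
For $t=0$, Inequality \eqref{eqdim} gives this for $\tau$ near zero. The bound says that certain minors vanish, and these are polynomials in $\tau$. So it holds for every $\tau$.

Assume \eqref{eqrank} for $t-1$. For $\tau_t\neq0$, the space $g_t\langle\cB_{t-1}^m\rangle$ has the following basis. For each $Y\in\cB_{t-1}^m$ that is replaced in step $t$, take
\[\tau_t^{-1}g_te_Y=\tau_t^{-1}e_Y\pm e_{\sigma_t(Y)}.\]
For every other $Y\in\cB_{t-1}^m$, take $e_Y$. Indeed, for such a $Y$, either $g_te_Y=e_Y$, or $\sigma_t(Y)\in\cB_{t-1}^m$ and $g_t$ preserves the span of $e_Y$ and $e_{\sigma_t(Y)}$. As $\tau_t\to\infty$, this basis converges to a basis of $\langle\cB_t^m\rangle$. An upper bound on the rank of a matrix passes to limits, so \eqref{eqrank} holds for $t$.

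For $t=T$, Inequality \eqref{eqrank} says that $|\cB_T^m\setminus\cA_0^m|\le|\cB_T^m|-|\cC_0^m|$. This proves the lemma. \qed

\subsection{The proof of Theorem \ref{thm1}}

Given a schedule, let $\Omega$ be a random subset of $V^*$, independent of $X$, which contains each $x$ independently with probability $w(x)/(1+w(x))$. Then $\PP(X\cup\Omega=Y)$ is proportional to $w(Y)$ on $\cY$, so it depends only on the type of $Y$. We define the \emph{profile} of the schedule as the function
\[\beta(S)=\PP(S\cup\Omega\in\cB_T),\qquad S\in\cD.\]
Summing $|\cB_T^m|=|\cB_0^m|$ and Lemma \ref{lemkey} over the types, we get
\begin{equation}\label{eqprof}
\EE\beta(X)=\PP(X\in\cB)\quad\text{and}\quad\PP(X\in\cA\square\cB)\le\EE\big(\mathbf{1}_{\cA}(X)\beta(X)\big).
\end{equation}
Let $\cK\subseteq[0,1]^{\cD}$ be the closed convex hull of the profiles of all schedules. It is compact, and \eqref{eqprof} holds for every $\beta\in\cK$.

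Write $K(S)=(|S\cap V_1|,\dots,|S\cap V_r|)$.

\begin{lemma}\label{lemdec}
There is a $\beta\in\cK$ of the form $\beta(S)=b(K(S))$, where $b$ is a decreasing function on $I_1\times\dots\times I_r$.
\end{lemma}
\begin{proof}
Take a schedule with profile $\beta$. For $S,S'\in\cD$, let
\[\gamma(S,S')=\PP(S\cup\Omega\in\cB_T,\ S'\cup\Omega\notin\cB_T).\]
Then $\gamma(S,S')-\gamma(S',S)=\beta(S)-\beta(S')$. We compute how the profile changes when a move is appended. Note that membership in $\cB_T$ does not depend on the elements created by this last move.

Append a drop of $v$. For every $S\in\cD$ with $v\in S$ and $S-v\in\cD$, the value $\beta(S)$ decreases and the value $\beta(S-v)$ increases, by
\[\frac{\gamma(S,S-v)}{1+w(v)}\quad\text{and}\quad\frac{w(v)\gamma(S,S-v)}{1+w(v)},\]
respectively. No other value changes. Let $\Psi(\beta)=\EE(|X|\beta(X))$. Since $\mu(S)=w(v)\mu(S-v)$, the drop decreases $\Psi$ by the sum of $\mu(S)\gamma(S,S-v)/(1+w(v))$ over these sets $S$. Let $\psi$ be the minimum of $\Psi$ on $\cK$. For each such $S$, we obtain
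\begin{equation}\label{eqdrop}
\Psi(\beta)-\frac{\mu(S)}{1+w(v)}\big(\beta(S)-\beta(S-v)\big)\ge\psi.
\end{equation}
This inequality is linear in $\beta$, so it holds on all of $\cK$.

Next, let $u$ and $v$ be distinct elements of the same block, and put
\[\kappa_{uv}=\frac{w(v)}{(1+w(u))(1+w(v))}.\]
Let $S\in\cD$ with $u\in S$ and $v\notin S$, and let $S'=S-u+v$. Appending a hop from $u$ to $v$ decreases $\beta(S)$ by $\kappa_{uv}\gamma(S,S')$. Appending instead a hop from $v$ to $u$ increases $\beta(S)$ by $\kappa_{uv}\gamma(S',S)$. The same holds with the roles of $u$ and $v$ exchanged. So the average of the two new profiles is $H_{uv}\beta$, where
\begin{align*}
H_{uv}\beta(S)&=\beta(S)+\tfrac12\kappa_{uv}\big(\beta(S')-\beta(S)\big),\\
H_{uv}\beta(S')&=\beta(S')+\tfrac12\kappa_{vu}\big(\beta(S)-\beta(S')\big)
\end{align*}
for all such pairs, and $H_{uv}\beta=\beta$ on the sets that contain both or neither of $u$ and $v$. The map $H_{uv}$ is linear, so it maps $\cK$ into $\cK$. We have $\mu(S)\kappa_{uv}=\mu(S')\kappa_{vu}$, so $H_{uv}$ is a Markov operator that is reversible with respect to $\mu$. It preserves $\Psi$, because $|S|=|S'|$. By the strict form of Jensen's inequality, it strictly decreases $\EE\beta(X)^2$, unless $\beta(S)=\beta(S')$ for all such pairs.

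Among the functions $\beta\in\cK$ with $\Psi(\beta)=\psi$, choose one that minimizes $\EE\beta(X)^2$. By the last paragraph, $\beta$ is invariant under exchanges within blocks, so it is a function of $K(S)$. By \eqref{eqdrop}, this function is decreasing.
\end{proof}

The next lemma is well known, see Efron \cite{efron}. We include the short proof.

\begin{lemma}\label{leminc}
The function $a(k)=\PP(X\in\cA\mid K(X)=k)$ is increasing on $I_1\times\dots\times I_r$.
\end{lemma}
\begin{proof}
The sets $X\cap V_i$ are independent given $K(X)$, so it is enough to treat one block. Consider the pairs $(S,S')$ with $|S|=k$ and $|S'|=k+1$, weighted by $w(S)w(S')$. We have to show that the pairs with $S\in\cA$ have at most the total weight of the pairs with $S'\in\cA$.

Fix $J=S\cap S'$ and the symmetric difference $Z$ of $S$ and $S'$, where $|Z|=2l+1$. This fixes the weight. The inclusion graph between the $l$ element and the $l+1$ element subsets of $Z$ is regular, so it has a perfect matching. As $\cA$ is upward closed, there are at most as many $l$ element sets $Z'\subseteq Z$ with $J\cup Z'\in\cA$ as there are $l+1$ element ones.
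\end{proof}

The coordinates of $K(X)$ are independent. Combining \eqref{eqprof} with Lemmas \ref{lemdec} and \ref{leminc} and Harris' inequality \cite{harris}, we obtain
\begin{multline*}
\PP(X\in\cA\square\cB)\le\EE\big(a(K(X))\,b(K(X))\big)\\
\le\EE a(K(X))\;\EE b(K(X))=\PP(X\in\cA)\PP(X\in\cB).
\end{multline*}
Together with Lemma \ref{lemred}, this proves Theorem \ref{thm1}. \qed

\subsection{The proof of Theorem \ref{thm2}}

Theorem \ref{thm1} shows that (1) implies (2), and (3) is a special case of (2).

Assume that $\varphi$ is not log-concave. Then there are $j$ and $l\ge j+2$ with $\varphi(j),\varphi(l)>0$, such that either $\varphi$ vanishes strictly between $j$ and $l$, or $l=j+2$ and $\varphi(j+1)^2<\varphi(j)\varphi(j+2)$. Choose disjoint sets $J,L\subseteq V$ with $|J|=j$ and $|L|=l-j$. Let $w$ be equal to $t$ on $J$, to $1$ on $L$, and to $1/t$ elsewhere. As $t\to\infty$, the law of $X$ converges to that of $J\cup X'$, where $X'\subseteq L$, and $\PP(X'=S)$ is proportional to $\varphi(j+|S|)$. In both cases, the events $u\in X'$ and $v\in X'$ have strictly positive covariance for distinct $u,v\in L$. So (3) fails for large $t$. \qed

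\subsection{The proof of Corollary \ref{corclass}}

Let $X_0$ be a random subset of $[n]=\{1,\dots,n\}$, where the probability of $J$ is proportional to $\varphi(|J|)\prod_{i\in J}\sum_{v\in W_i}w(v)$. Independently, choose $\xi_i\in W_i$ for each $i$, with probability proportional to its weight. By Theorem \ref{thm1}, the random subset $\tilde X=X_0\cup\{\xi_1,\dots,\xi_n\}$ of the disjoint union of $[n]$ and $V$ satisfies the BK inequality.

For a subset $S$ of this union, let $f(S)=\bigcup_{i\in S\cap[n]}(S\cap W_i)$. The map $f$ is increasing, and we may take $X=f(\tilde X)$. Suppose that $X$ is the disjoint union of $A\in\cA$ and $B\in\cB$. No class meets both $A$ and $B$. So adding to each of these sets the indices of the classes that it meets, we get disjoint subsets of $\tilde X$ in $f^{-1}(\cA)$ and $f^{-1}(\cB)$. Thus $\tilde X\in f^{-1}(\cA)\square f^{-1}(\cB)$, and the statement follows. \qed

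\medskip
To recover Reimer's inequality, take an arbitrary event in $W_1\times\dots\times W_n$. Replace it with the increasing event generated by those partial transversals all of whose completions belong to it. This does not change its probability, and it turns Reimer's notion of disjoint occurrence into ours.

\subsection{The proof of Theorem \ref{thm3}}

Let $Q\subseteq(\mathbb{C}^n)^{\otimes|\lambda|}$ be an irreducible representation of $GL_n(\mathbb{C})$ with highest weight $\lambda$. It stays irreducible under the unitary group, and the dimension of its weight space $Q^k$ is the number of semistandard tableaux of shape $\lambda$ and content $k$, see \cite{fh}. For $\cF\subseteq\mathbb{N}^n$, let $Q_{\cF}=\bigoplus_{k\in\cF}Q^k$. Then $\PP(X\in\cF)=\dim Q_{\cF}/\dim Q$.

Let $k=a+b\in\cA\square\cB$, where $a\in\cA$ is supported on a set $R$, and $b\in\cB$ is supported on its complement. For $g\in GL_n(\mathbb{C})$ near the identity, define $p_k\in GL_n(\mathbb{C})$ on the standard basis by $p_ke_i=e_i$ for $i\in R$, and $p_ke_i=ge_i$ for $i\notin R$.

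A matrix that fixes $e_i$ for all $i\in R$ maps a tensor of weight $k$ to a sum of tensors whose weights $l$ satisfy $l_i\ge k_i$ for all $i\in R$. Hence $p_kQ^k\subseteq Q_{\cA}$. The matrix $g^{-1}p_k$ fixes $e_i$ for all $i\notin R$, so in the same way $p_kQ^k\subseteq gQ_{\cB}$. If $g$ is close enough to the identity, then the sum of the spaces $p_kQ^k$ over $k\in\cA\square\cB$ is direct. Therefore
\[\dim(Q_{\cA}\cap gQ_{\cB})\ge\dim Q_{\cA\square\cB}.\]
As in the proof of Lemma \ref{lemkey}, this inequality expresses the vanishing of polynomials in the entries of $g$. So it holds for every $g\in GL_n(\mathbb{C})$.

Let $\Pi_{\cA}$ and $\Pi_{\cB}$ be the orthogonal projections of $Q$ onto $Q_{\cA}$ and $Q_{\cB}$. For unitary $g$, we have
\[\dim(Q_{\cA}\cap gQ_{\cB})\le\operatorname{tr}(\Pi_{\cA}\,g\Pi_{\cB}g^{-1}).\]
By Schur's lemma, the Haar average of $g\Pi_{\cB}g^{-1}$ is the scalar $\dim Q_{\cB}/\dim Q$. Averaging gives
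\[\dim Q_{\cA\square\cB}\le\frac{\dim Q_{\cA}\,\dim Q_{\cB}}{\dim Q},\]
which is the statement. \qed

\subsection{The proof of Corollary \ref{cormat}}

By continuity, scaling, and adding a multiple of the identity, we may assume that the eigenvalues of $H$ form a partition $\lambda$. Let $X^{(m)}$ be the vector of Theorem \ref{thm3} for the shape $m\lambda$. By Heckman's theorem on the asymptotics of weight multiplicities \cite{heckman}, the uniformly bounded vectors $X^{(m)}/m$ converge in distribution to $D$.

For upward closed sets depending on disjoint sets of coordinates, we have $\cA\square\cB=\cA\cap\cB$. Applying Theorem \ref{thm3} to the upper level sets of $f$ and $g$, and integrating over the levels, we see that $f(X^{(m)}/m)$ and $g(X^{(m)}/m)$ have nonpositive covariance. Now let $m\to\infty$. \qed

\end{document}
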